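\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cjr}[thm]{Conjecture}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}[section]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\fano}{\mathcal{L}_7}
\newcommand{\ofive}{\mathcal{O}_5}

\begin{document}

\title{Fractional packing of odd $T$-joins with any number of terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdi and Guenin proved a min-max theorem for packing odd $T$-joins in Eulerian signed grafts that have at most two terminals and avoid two minors. We remove the bound on the number of terminals from the fractional form of this theorem. For an arbitrary signed graft, the maximum value of a fractional packing of odd $T$-joins equals the minimum weight of a $T$-cut or a signature, for all non-negative weights, if and only if three minors are absent.

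This is Seymour's Flowing Conjecture for the whole class of odd $T$-join clutters; it was previously known for at most two terminals. The integral statement for arbitrary $T$, which would imply Tutte's $4$-flow conjecture, is not proved here.
\end{abstract}

\maketitle

\section{The main result}

Graphs may have loops and parallel edges. A \emph{signed graft} $(G,\Sigma,T)$ consists of a graph $G$, a set $\Sigma\subseteq E(G)$, and a set $T\subseteq V(G)$ of even size whose elements are the \emph{terminals}. The \emph{parity} of an edge set $F$ is that of $|F\cap\Sigma|$, and $F$ is \emph{odd} or \emph{even} accordingly. We call $F$ a \emph{$T$-join} if $T$ is the set of vertices of odd degree in $F$. A \emph{cycle} is an $\emptyset$-join, and a \emph{circuit} is a minimal non-empty cycle. The cut $\delta(U)$ has \emph{shores} $U$ and $V(G)-U$. It is a \emph{$T$-cut} if $|U\cap T|$ is odd, and a \emph{$T$-even cut} if $|U\cap T|$ is even. The \emph{signatures} are the symmetric differences of $\Sigma$ with the $T$-even cuts. Thus two signatures differ by a $T$-even cut, and a cycle is odd exactly when it has an odd number of edges in any given signature.

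A \emph{clutter} $\cH$ is a family of pairwise incomparable subsets, its \emph{members}, of a finite ground set. A \emph{cover} is a set meeting every member, and the minimal covers form the \emph{blocker} $b(\cH)$. The clutter is \emph{binary} if members and minimal covers always intersect in an odd number of elements. For an element $e$, the clutter $\cH\setminus e$ consists of the members avoiding $e$, and $\cH/e$ consists of the minimal sets of the form $L-\{e\}$ with $L\in\cH$. Repeating these operations produces the \emph{minors} of $\cH$.

We write $\cH(G,\Sigma,T)$ for the clutter of minimal odd $T$-joins. Every $T$-cut and every signature meets each odd $T$-join in an odd number of edges, and every minimal cover is a $T$-cut or a signature~\cite[\S1]{AG18}. In particular this clutter is binary.

For non-negative weights $w$ on the ground set, let $\tau_w$ be the least weight of a cover, and let
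\[
\nu^*_w=\max\Bigl\{\sum_{L\in\cH}\lambda_L:\ \lambda\geq 0,\ \sum_{L\ni e}\lambda_L\leq w_e\text{ for every element }e\Bigr\}.
\]
The clutter is \emph{ideal} if $\nu^*_w=\tau_w$ for every $w\geq 0$. The trivial clutters $\emptyset$ and $\{\emptyset\}$ count as ideal. Minors and blockers of ideal clutters are ideal~\cite{Lehman79,Cornuejols01}. Three binary clutters that are not ideal are the clutter $\fano$ of lines of the Fano plane, the clutter $\ofive$ of odd circuits of $K_5$, and its blocker $b(\ofive)$, whose members are the minimal complements of cuts of $K_5$.

A signed graft \emph{packs} if it has as many disjoint odd $T$-joins as there are edges in a smallest cover. It is \emph{Eulerian} if all non-terminals have even degree and the degree of each terminal has the parity of $|\Sigma|$. Our starting point is the following theorem.

\begin{thm}[Abdi and Guenin~\cite{AG18}]\label{thm-AG}
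Let $(G,\Sigma,T)$ be Eulerian with $|T|\leq 2$. If neither $\fano$ nor $\ofive$ is a minor of $\cH(G,\Sigma,T)$, then $(G,\Sigma,T)$ packs.
\end{thm}

Doubling edges shows that, for $|T|\leq 2$, excluding these two minors makes the clutter ideal, a result due to Guenin~\cite{Guenin01,Guenin02}. Our main result is the min-max relation for all $T$.

\begin{thm}\label{thm-main}
Let $(G,\Sigma,T)$ be a signed graft with any number of terminals. Then $\cH(G,\Sigma,T)$ is ideal if and only if it has none of $\fano$, $\ofive$, $b(\ofive)$ as a minor.
\end{thm}

In the language of theorem~\ref{thm-AG}, if the three minors are absent, then there is an integer $N\geq 1$ such that replacing each edge by $N$ parallel copies gives a signed graft that packs. Neither the bound on $|T|$ nor the Eulerian condition is needed. The price is the factor $N$, which we discuss in \S\ref{sec-cycling}.

The third minor is needed as soon as there are four terminals. Take a circuit $t_1t_2t_3t_4$ on the terminals. Add vertices $x,y$, edges $xt_1,xt_3,yt_2,yt_4$, and two parallel edges between $x$ and $y$. Let $\Sigma$ consist of $t_1t_2$, $t_3t_4$ and one of the parallel edges. This signed graft is Eulerian. It has five even circuits with four edges, any two of which share exactly one edge, and every edge lies in two of them. They are therefore the five stars of a $K_5$ on the same edge set, and by dimension they span the even cycles. Since the whole edge set is an odd $T$-join, the odd $T$-joins are the complements of the cuts of this $K_5$. So the clutter is $b(\ofive)$.

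\subsection{Special cases}

For $T=\emptyset$, theorem~\ref{thm-main} is Guenin's characterization of weakly bipartite graphs~\cite{Guenin01}. When $\Sigma=\delta(t)$ for a terminal $t$, all $T$-joins are odd, and the clutter is ideal by Edmonds and Johnson~\cite{EJ73}. Passing to the blocker gives a min-max formula for the shortest odd $T$-join.

\begin{crly}
Suppose that $(G,\Sigma,T)$ has an odd $T$-join and that $\cH(G,\Sigma,T)$ has none of $\fano,\ofive,b(\ofive)$ as a minor. For all edge lengths $\ell\geq 0$, the minimum length of an odd $T$-join equals the maximum value of a fractional packing of $T$-cuts and signatures with capacities $\ell$.
\end{crly}

\begin{proof}
The clutter is ideal by theorem~\ref{thm-main}, and hence so is its blocker.
\end{proof}

Hu's two-commodity flow theorem~\cite{Hu63} concerns the case $|T_1|=|T_2|=2$ of the next corollary, and the case $|T_1|=2$ follows from~\cite{Guenin02}.

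\begin{crly}
Let $T_1,T_2$ be non-empty vertex sets of even size in a graph $H$, with $|T_1\triangle T_2|=4$. The clutter of minimal edge sets that are $T_1$-joins or $T_2$-joins is ideal if and only if it has none of $\fano,\ofive,b(\ofive)$ as a minor.
\end{crly}

\begin{proof}
Write $T_1\triangle T_2=\{x_1,x_2,y_1,y_2\}$. Obtain $G$ by identifying $x_1$ with $x_2$ and $y_1$ with $y_2$, and let $T$ be the image of $T_1$ modulo two. The $T$-joins of $G$ are the $X$-joins of $H$, where $X$ is one of
\[
T_1,\quad T_2,\quad T_1\triangle\{x_1,x_2\},\quad T_1\triangle\{y_1,y_2\}.
\]
With $\Sigma=\delta_H(x_1)\triangle\delta_H(y_1)$, an $X$-join has the parity of $|X\cap\{x_1,y_1\}|$. So the first two kinds of join have one parity and the last two have the other. Suppose the first two kinds are even. Then none of the four sets is empty, so there is a vertex $t\in T$, and replacing $\Sigma$ by $\Sigma\triangle\delta_G(t)$ exchanges the parities. In both cases our clutter is a clutter of odd $T$-joins, and theorem~\ref{thm-main} applies.
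\end{proof}

\subsection{Cycling and idealness}\label{sec-cycling}

Theorem~\ref{thm-main} establishes the following conjecture for all clutters of odd $T$-joins.

\begin{cjr}[Flowing Conjecture, Seymour~\cite{Seymour77,Seymour81}]
A binary clutter with none of $\fano,\ofive,b(\ofive)$ as a minor is ideal.
\end{cjr}

The case $|T|\leq 2$ is the one recorded as known by Schlotter and Seb\H{o}~\cite{SS22}. For general binary clutters, Cornu\'ejols and Guenin~\cite{CG02} and Abdi and Guenin~\cite{AG19b} proved idealness when certain ideal clutters are excluded as well. Abdi and Guenin~\cite{AG19a} also showed that a minor-minimal counterexample has no member and no cover of size three. Our proof relies on that result.

Seymour's Cycling Conjecture~\cite{Seymour81} is the integral counterpart. It predicts that an Eulerian signed graft packs if its clutter has none of the three minors above and no minor equal to the clutter of $T$-joins of the Petersen graph, with $T$ the whole vertex set. Geelen and Guenin~\cite{GG02} proved this for $T=\emptyset$, and theorem~\ref{thm-AG} extends it to $|T|=2$.

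We do not prove the Cycling Conjecture, even for four terminals. What theorem~\ref{thm-main} shows is that a counterexample among signed grafts would have to be ideal. For unbounded $T$, integrality runs into well-known problems already when all $T$-joins are odd. The Petersen graph shows that $N=1$ is false for Eulerian signed grafts without the three minors. Taking $N=2$ would imply the Berge--Fulkerson conjecture. Taking $N=1$ with the Petersen clutter excluded would imply Tutte's $4$-flow conjecture; see~\cite{Seymour81}, and~\cite{IKMMMS26} for its present status. Seymour's dyadic conjecture predicts that $N$ can be a power of two; see~\cite{AGT26}.

\section{Organization of the proof}

\subsection{Critical signed grafts}

A clutter is \emph{minimally non-ideal} if it is not ideal but all its proper minors are. We use three published results. The first is the binary case of Lehman's theorem, together with a theorem of Bridges and Ryser; see also~\cite[Chapter~4]{Cornuejols01}.

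\begin{thm}[\cite{Lehman90,BR69}]\label{thm-lehman}
Let $\cH$ be a minimally non-ideal binary clutter on $n$ elements. Let $r$ be the least size of a member, let $s$ be the least size of a cover, and put $d=rs-n$. Then $b(\cH)$ is minimally non-ideal and binary, and $d$ is even and positive. There are exactly $n$ members $L_1,\ldots,L_n$ of size $r$ and exactly $n$ covers $B_1,\ldots,B_n$ of size $s$, and they can be indexed so that:
\begin{enumerate}[\;\;(L1)]
\item $|L_i\cap B_j|$ is $1$ if $i\neq j$, and is $d+1$ if $i=j$;
\item every element lies in exactly $r$ of the $L_j$ and in exactly $s$ of the $B_j$;
\item for elements $e,f$, the number of indices $j$ with $e\in B_j$ and $f\in L_j$ is $1$ if $e\neq f$, and is $d+1$ if $e=f$;
\item the incidence vectors of the $L_j$ are linearly independent over $\mathbb{R}$, and so are those of the $B_j$.
\end{enumerate}
\end{thm}

\begin{thm}[Abdi and Guenin~\cite{AG19a}]\label{thm-triangle}
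A minimally non-ideal binary clutter with a member of size three is $\fano$ or $\ofive$.
\end{thm}

\begin{thm}[Guenin~\cite{Guenin01,Guenin02}; see also~\cite{AG18}]\label{thm-two}
If $|T|\leq 2$ and $\cH(G,\Sigma,T)$ has neither $\fano$ nor $\ofive$ as a minor, then it is ideal.
\end{thm}

We also need that our class is closed under taking minors.

\begin{rem}\label{rem-minor}
Every minor of $\cH(G,\Sigma,T)$ other than $\{\emptyset\}$ is the clutter of some signed graft.
\end{rem}

\begin{proof}
Deleting $e$ from the clutter corresponds to deleting it from $G$. If $e$ is even, then contracting it in the clutter corresponds to contracting it in $G$ and taking the image of $T$ modulo two. If $e$ is odd and lies in a $T$-even cut, first replace $\Sigma$ by a signature that avoids $e$.

An odd edge $e$ in no $T$-even cut is either a loop or has $T$ as its set of two ends. If $\{e\}$ is an odd $T$-join, the contraction is $\{\emptyset\}$. Otherwise $e$ is a loop and $T\neq\emptyset$. The contraction is then the clutter of minimal $T$-joins of $G\setminus e$, which is $\cH(G\setminus e,\delta(t),T)$ for any $t\in T$.
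\end{proof}

Call $(G,\Sigma,T)$ \emph{critical} if $G$ is connected, $|T|\geq 4$, and $\cH(G,\Sigma,T)$ is minimally non-ideal with $r\geq 4$ and $s\geq 4$.

\begin{prp}\label{prp-reduce}
If theorem~\ref{thm-main} is false, then there is a critical signed graft.
\end{prp}

\begin{proof}
An ideal clutter has none of the three minors. So a counterexample is non-ideal and has none of them. By remark~\ref{rem-minor} we may take its clutter to be minimally non-ideal.

As there is a $T$-join, each component of $G$ contains an even number of terminals. Choose a vertex in each component, identify these vertices, and replace $T$ by its image modulo two. The $T$-joins do not change, so we may assume that $G$ is connected. Theorem~\ref{thm-two} gives $|T|\geq 4$. By (L1) we have $r,s\geq d+1\geq 3$. Theorem~\ref{thm-triangle}, applied to the clutter and to its blocker, excludes $r=3$ and $s=3$, since $b(\fano)=\fano$.
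\end{proof}

\emph{For the rest of the paper $(G,\Sigma,T)$ is critical}, and $n,r,s,d,L_j,B_j$ are as in theorem~\ref{thm-lehman}. We call the $L_j$ \emph{minimum joins} and the $B_j$ \emph{minimum covers}. Each minimum cover is a $T$-cut or a signature. For an edge $e$ put
\[
R(e)=\{j:e\in L_j\},\qquad S(e)=\{j:e\in B_j\},\qquad D(e)=R(e)\cap S(e).
\]
These sets have sizes $r$, $s$ and $d+1$. If $e$ has ends $u,v$, put $T_e=T\triangle\{u\}\triangle\{v\}$. Whenever an edge $e$ has been fixed, we write $P_i=L_i-\{e\}$ for $i\in R(e)$. These sets are $T_e$-joins, all of the same parity. The following consequences of (L1) and (L3) will be used without comment.
\begin{enumerate}[\;\;(E1)]
\item If $i\in R(e)$, $j\in S(e)$ and $i\neq j$, then $P_i\cap B_j=\emptyset$.
\item The sets $P_i$, $i\in D(e)$, are pairwise disjoint, and $|P_i\cap B_i|=d$ for each of them.
\end{enumerate}

\subsection{Outline of the proof}

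The minimum joins through an edge and their corresponding covers are also the basic objects in the work of Guenin~\cite{Guenin01,Guenin02} and Schrijver~\cite{Schrijver02}, where they are used to build an excluded minor. Here we build no minor. We show that each edge lies in at most two minimum $T$-cuts, so that it also lies in signatures, and then reach a contradiction by counting. There are four steps.

\begin{prp}\label{prp-star}
Every minimum cover that is a $T$-cut has the form $\delta(t)$ for a terminal $t$.
\end{prp}

\begin{prp}\label{prp-nonterminal}
The graph $G$ has no loops, and every edge has an end in $T$. If $e=uv$ with $u\in T$ and $v\notin T$, then $s=4$ and $\delta(u)=B_j$ for some $j\notin D(e)$.
\end{prp}

\begin{prp}\label{prp-four}
We have $d=2$ and $s=4$, and every terminal has degree four.
\end{prp}

\begin{prp}\label{prp-none}
There is no critical signed graft.
\end{prp}

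Theorem~\ref{thm-main} follows from propositions~\ref{prp-reduce} and~\ref{prp-none}. After two preliminary lemmas in \S\ref{sec-pairs}, the four propositions are proved in \S\ref{sec-cuts}, \S\ref{sec-nonterminal}, \S\ref{sec-claws} and \S\ref{sec-four}, respectively.

\section{Pairs of minimum joins and of minimum covers}\label{sec-pairs}

The first lemma is a standard exchange argument for minimally non-ideal binary clutters; compare~\cite{Guenin01,Schrijver02}.

\begin{lma}\label{lma-exchange}
Let $i\neq j$.
\begin{enumerate}[\;\;(1)]
\item A non-empty even cycle contained in $L_i\cup L_j$ equals $L_i\triangle L_j$.
\item A non-empty $T$-even cut contained in $B_i\cup B_j$ equals $B_i\triangle B_j$.
\end{enumerate}
\end{lma}

\begin{proof}
{\bf (1)} Let $Z$ be such a cycle. Both $L_i\triangle Z$ and $L_j\triangle Z$ are odd $T$-joins, so both have at least $r$ edges. As $Z\subseteq L_i\cup L_j$, their incidence vectors satisfy
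\[
\chi^{L_i\triangle Z}+\chi^{L_j\triangle Z}\leq\chi^{L_i}+\chi^{L_j}.
\]
Hence equality holds and both are minimum joins. By (L4), $L_i\triangle Z$ is $L_i$ or $L_j$, and it is not $L_i$.

{\bf (2)} The symmetric difference of a $T$-cut or a signature with a $T$-even cut is again a $T$-cut or a signature, hence a cover. So the same argument applies.
\end{proof}

\begin{lma}\label{lma-circuit}
Let $e$ be an edge and let $i,j\in D(e)$ be distinct. Then $P_i\cup P_j$ passes through every vertex of $T_e$, and it is either an even circuit or the union of two edge-disjoint odd circuits. If $B_k$ is a signature for some $k\in S(e)-\{i,j\}$, then $P_i\cup P_j$ is an even circuit.
\end{lma}

\begin{proof}
Every vertex of $T_e$ has odd degree in $P_i$. Partition the even cycle $P_i\cup P_j=L_i\triangle L_j$ into circuits. If one of them is even, it is the only one, by lemma~\ref{lma-exchange}(1). Otherwise there are at least two, and any two form an even cycle, so there are exactly two. Finally, a signature meets every odd circuit, while $B_k$ is disjoint from $P_i\cup P_j$.
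\end{proof}

\section{Minimum $T$-cuts}\label{sec-cuts}

In this section we prove proposition~\ref{prp-star}.

\subsection{Centres}

\begin{lma}\label{lma-split}
Let $B_j$ be a $T$-cut and let $e\in B_j$. Suppose that both shores of $B_j$ meet $T_e$. Then $d=2$ and $j\in D(e)$. Moreover, if $D(e)=\{j,i,i'\}$, then $P_i\cup P_{i'}$ consists of two odd circuits, one inside each shore.
\end{lma}

\begin{proof}
Take distinct $i,i'\in D(e)-\{j\}$. The cycle $P_i\cup P_{i'}$ avoids $B_j$ and has vertices in both shores. By lemma~\ref{lma-circuit} it consists of two odd circuits, one inside each shore. So the parts of $P_i$ and $P_{i'}$ inside a fixed shore have different parities. Three sets cannot have pairwise different parities, so $|D(e)-\{j\}|\leq 2$. As $|D(e)|=d+1\geq 3$, the lemma follows.
\end{proof}

Let $B_j$ be a $T$-cut. Choose $e\in B_j$, and if $d=2$ choose it outside $L_j$, which is possible as $s\geq 4$. By lemma~\ref{lma-split} one shore of $B_j$ misses $T_e$. This shore contains exactly one end of $e$, and that end is its only terminal. The other shore has at least three terminals. We denote the shore with one terminal by $U_j$, and call its terminal $c_j$ the \emph{centre} of $B_j$.

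An edge $e\in B_j$ is \emph{stray for $j$} if it is not incident with $c_j$. In that case both shores meet $T_e$, so lemma~\ref{lma-split} applies. In particular, $d=2$ and $e$ is one of the three edges of $L_j\cap B_j$.

\subsection{Stray edges}

\begin{lma}\label{lma-stray}
No edge is stray for any index.
\end{lma}

\begin{proof}
Suppose that $e=ab$ is stray for the index $1$, where $a\in U_1$, and write $D(e)=\{1,2,3\}$. Then $a\notin T$ and $T_e\cap U_1=\{a,c_1\}$. By lemma~\ref{lma-split}, $P_2\cup P_3$ consists of an odd circuit $C$ inside $U_1$ and an odd circuit $C'$ outside $U_1$.

Each of $C,C'$ contains a vertex of $T_e$, and such a vertex has degree one in both $P_2$ and $P_3$. So the components of $P_2$ and of $P_3$ are paths with ends in $T_e$. In particular, $A_2=P_2\cap C$ and $A_3=P_3\cap C$ are $ac_1$-paths of different parities, and they are the components of $P_2$ and $P_3$ containing $a$.

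\begin{claim}\label{cl-b}
The vertex $b$ is a terminal, and it lies on neither $P_2$ nor $P_3$.
\end{claim}

\begin{cproof}
As $s\geq 4$, there is $k\in S(e)-D(e)$. The cover $B_k$ misses the odd circuit $C$, so it is a $T$-cut. Since $k\notin D(e)$, the edge $e$ is not stray for $k$. So $c_k$ is an end of $e$, and hence $c_k=b$. It follows that $U_k\cap T_e=\emptyset$. Every component of $P_2$ or $P_3$ meets $T_e$ and avoids $B_k=\delta(U_k)$, so it has no vertex in $U_k$.
\end{cproof}

\begin{claim}\label{cl-unique}
The edge $e$ is stray for no index other than $1$.
\end{claim}

\begin{cproof}
Any other such index lies in $D(e)$; say it is $2$. The end of $e$ in $U_2$ is a non-terminal, so it is $a$, by claim~\ref{cl-b}. Exchanging the roles of $1$ and $2$ above, we see that the components of $P_1$ and $P_3$ containing $a$ are $ac_2$-paths of different parities. The second of these is $A_3$, so $c_1=c_2$. Call the first one $A_1$.

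Now $A_1$ and $A_2$ are edge-disjoint $ac_1$-paths of the same parity. Their union is a non-empty even cycle contained in $P_1\cup P_2$. It is a proper subset, because $P_2$ has an edge in $C'$. This contradicts lemma~\ref{lma-exchange}(1).
\end{cproof}

\begin{claim}\label{cl-heavy}
For some $j\in\{2,3\}$, the cover $B_j$ is a $T$-cut, $e$ is not stray for $j$, and the other two edges of $L_j\cap B_j$ are stray for $j$.
\end{claim}

\begin{cproof}
As $r\geq 4$, there is $i\in R(e)-D(e)$. The set $P_i$ avoids $B_1$, $B_2$ and $B_3$. By symmetry, assume that its part inside $U_1$ has the parity of $A_2$.

The even cycle $L_i\triangle L_2$ avoids $B_1$, so it is the union of two cycles, one inside each shore of $B_1$. The cycle inside $U_1$ is even, and therefore so is the other. By lemma~\ref{lma-exchange}(1), one of the two is empty. Thus $P_i$ contains $P_2\cap C$ or $P_2\cap C'$.

As $B_2$ avoids both $P_i$ and $P_3$, it misses one of the odd circuits $C,C'$. So $B_2$ is a $T$-cut. By claim~\ref{cl-unique}, $e$ is not stray for $2$, and so $c_2=b$. By claim~\ref{cl-b}, the two edges of $P_2\cap B_2$ are not incident with $b$, so they are stray for $2$.
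\end{cproof}

Call an index $j$ \emph{heavy} if $B_j$ is a $T$-cut and exactly two of the three edges of $L_j\cap B_j$ are stray for $j$. Call the third edge the \emph{root} of $j$. Let $h$ be the number of heavy indices, and let $m\geq 1$ be the number of edges that are stray for some index.

The three claims apply to each of these $m$ edges. By claim~\ref{cl-heavy} each is the root of a heavy index, so $m\leq h$. By claim~\ref{cl-unique} no edge is stray for two indices, so $m\geq 2h$. This is impossible.
\end{proof}

\subsection{The proof of proposition~\ref{prp-star}}

Let $B_j$ be a $T$-cut. By lemma~\ref{lma-stray}, all its edges are incident with $c_j$. Suppose that $U_j\neq\{c_j\}$. As $G$ is connected, some non-loop edge $f$ has both ends in $U_j$.

For $i\in D(f)$, let $Z_i$ be the part of $L_i$ inside $U_j$. Every vertex other than $c_j$ has even degree in $Z_i$, so $Z_i$ is a cycle. It contains $f$, and it is odd, since otherwise $L_i-Z_i$ would be a smaller odd $T$-join.

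Take distinct $i,i'\in D(f)$. As $L_i\cap L_{i'}=\{f\}$ and $f$ is not a loop, $Z_i\triangle Z_{i'}$ is a non-empty even cycle. It is a proper subset of $L_i\triangle L_{i'}$, because it omits the edges of $L_i\cap B_j$. This contradicts lemma~\ref{lma-exchange}(1). Hence $B_j=\delta(c_j)$. \qed

\medskip
In particular, the number of minimum covers through an edge that are $T$-cuts is at most the number of its terminal ends, and it is zero for a loop. All other minimum covers through the edge are signatures.

\section{Non-terminal vertices}\label{sec-nonterminal}

In this section we prove proposition~\ref{prp-nonterminal}.

\subsection{The terminals cover all edges}

\begin{lma}\label{lma-vc}
The graph $G$ has no loops, and every edge has an end in $T$.
\end{lma}

\begin{proof}
Suppose that $e=uv$ is a loop or has no end in $T$. Then all minimum covers through $e$ are signatures. Choose three indices in $D(e)$, say $1,2,3$, and an index $k\in S(e)-\{1,2,3\}$. Put $K=P_1\cup P_2\cup P_3$. By lemma~\ref{lma-circuit}, the union of any two of $P_1,P_2,P_3$ is a circuit through all of $T_e$. So every vertex of $T_e$ has degree three in $K$.

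We claim that some edge $f\in K$ has the following property: every minimum cover that is a signature and contains $f$ also contains $e$. If $e$ is a loop, then it is an odd circuit, as it lies in the signature $B_k$. It then lies in every signature, and any $f\in K$ will do.

Otherwise $T_e=T\cup\{u,v\}$. A cut of $K$ separating $u$ from $v$ meets each of our three circuits at least twice, and each edge of $K$ lies on two of these circuits. So the cut has at least three edges. By Menger's theorem, $K$ contains three edge-disjoint $uv$-paths $Q_1,Q_2,Q_3$. Each circuit $Q_i\cup\{e\}$ meets $B_k$ in $e$ alone, so it is odd.

Now let $B_j$ be a signature with $e\notin B_j$. It meets each $Q_i$. By (L1) it has exactly three edges in $K$, so
\[
B_j\cap K\subseteq Q_1\cup Q_2\cup Q_3.
\]
A terminal has degree three in $K$ and even degree in $Q_1\cup Q_2\cup Q_3$. So some edge $f\in K$ lies on none of the three paths, and this edge has the claimed property.

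Say $f\in P_i$. The only minimum cover that can contain both $e$ and $f$ is $B_i$. Every other minimum cover through $f$ is a $T$-cut, and there are at most two of those. Hence $s\leq 3$, a contradiction.
\end{proof}

\subsection{Signatures that differ at one vertex}

\begin{lma}\label{lma-vertex}
Suppose that $B_i$ and $B_k$ are distinct signatures, and that all terminals lie in one component of $G\setminus(B_i\triangle B_k)$. Then $B_i\triangle B_k=\delta(x)$ for a non-terminal $x$.
\end{lma}

\begin{proof}
The set $B_i\triangle B_k$ is a non-empty cut, and one of its shores $W$ contains no terminal. By lemma~\ref{lma-vc}, no edge has both ends in $W$. So for $x\in W$, the set $\delta(x)$ is a non-empty $T$-even cut contained in $\delta(W)$. Now apply lemma~\ref{lma-exchange}(2).
\end{proof}

\subsection{The proof of proposition~\ref{prp-nonterminal}}

The first sentence of the proposition is lemma~\ref{lma-vc}. Let $e=uv$ with $u\in T$ and $v\notin T$, and suppose that the conclusion fails for $e$. At most one minimum cover through $e$ is a $T$-cut, namely $\delta(u)$.

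We can choose three indices in $D(e)$, say $1,2,3$, and an index $k\in S(e)-\{1,2,3\}$, such that $B_2,B_3,B_k$ are signatures. Indeed, any choice works if there is no such $T$-cut. If there is one and its index lies in $D(e)$, let that index be $1$. If its index lies outside $D(e)$, then $s\geq 5$ by assumption, and $k$ can be chosen to avoid it.

By lemma~\ref{lma-circuit}, $P_1\cup P_3$ is a circuit through all of $T_e=(T-\{u\})\cup\{v\}$. So $P_1\cup P_3\cup\{e\}$ is connected, contains every terminal, and avoids $B_2\triangle B_k$. By lemma~\ref{lma-vertex}, $B_2\triangle B_k=\delta(x_2)$ for a non-terminal $x_2$. In the same way, $B_3\triangle B_k=\delta(x_3)$ for a non-terminal $x_3$.

These two vertices are distinct, as $B_2\neq B_3$, and they are non-adjacent by lemma~\ref{lma-vc}. So $B_2\triangle B_3$ is the disjoint union of the non-empty $T$-even cuts $\delta(x_2)$ and $\delta(x_3)$. This contradicts lemma~\ref{lma-exchange}(2). \qed

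\section{Claws}\label{sec-claws}

In this section we prove proposition~\ref{prp-four}. We say that $L_j$ has a \emph{claw at} a vertex $t$ if $t$ has degree at least three in $L_j$.

\subsection{Counting claws}

\begin{lma}\label{lma-claw}
If $L_j$ has a claw at $t$, then $d=2$, the vertex $t$ is a terminal, and $L_j\cap\delta(t)$ consists of the three edges of $L_j\cap B_j$.
\end{lma}

\begin{proof}
Take any $e\in L_j\cap B_j$. At least $s-2\geq 2$ of the minimum covers through $e$ are signatures. Choose one of them, $B_k$, with $k\neq j$, and choose $i\in D(e)-\{j,k\}$. By lemma~\ref{lma-circuit}, $P_i\cup P_j$ is a circuit, so $t$ has degree at most two in $P_j$.

Hence $t$ has degree exactly three in $L_j$, which makes it a terminal, and $t$ is an end of $e$. This holds for each of the $d+1\geq 3$ edges of $L_j\cap B_j$, and the lemma follows.
\end{proof}

So in a minimum join every terminal has degree one or three, and every non-terminal has degree zero or two. For a terminal $t$, let $\gamma(t)$ be the number of minimum joins with a claw at $t$.

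\begin{lma}\label{lma-count}
We have $d=2$, and every terminal $t$ satisfies
\[
1\leq\gamma(t)=\frac{r\deg(t)-n}{2}\leq\frac{\deg(t)}{3}.
\]
\end{lma}

\begin{proof}
Summing the degree of $t$ over all minimum joins gives $r\deg(t)=n+2\gamma(t)$, by (L2). As $\delta(t)$ is a cover, $r\deg(t)\geq rs>n$. So $\gamma(t)\geq 1$, and $d=2$ by lemma~\ref{lma-claw}.

For the upper bound, it suffices to show that two minimum joins $L_i,L_j$ with claws at $t$ share no edge of $\delta(t)$. Suppose they share $e\in\delta(t)$. By lemma~\ref{lma-claw}, $i,j\in D(e)$. The vertex $t$ has degree four in $P_i\cup P_j$, so this set is not a circuit.

By lemma~\ref{lma-circuit}, every $B_k$ with $k\in S(e)-\{i,j\}$ is a $T$-cut. There are at least two such covers, so by proposition~\ref{prp-star} one of them is $\delta(t)$. But $\delta(t)$ meets $L_i$ in three edges and $k\neq i$, contrary to (L1).
\end{proof}

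\subsection{The proof of proposition~\ref{prp-four}}

We already know that $d=2$. Suppose that $s\geq 5$. By proposition~\ref{prp-nonterminal}, every vertex is a terminal. If $L_j$ has $\gamma_j$ claws, then summing its degrees gives $2r=|T|+2\gamma_j$. So all minimum joins have the same number of claws, and this number is positive by lemma~\ref{lma-count}. The same lemma then gives
\[
n\leq\sum_{j}\gamma_j=\sum_{t\in T}\gamma(t)\leq\frac13\sum_{t\in T}\deg(t)=\frac{2n}{3},
\]
a contradiction.

So $s=4$ and $n=4r-2$. For a terminal $t$, lemma~\ref{lma-count} now reads $(3r-2)\deg(t)\leq 12r-6$, which gives $\deg(t)<5$. As $\delta(t)$ is a cover, $\deg(t)=4$. \qed

\section{Minimum covers of size four}\label{sec-four}

In this section we prove proposition~\ref{prp-none}. By proposition~\ref{prp-four}, for each terminal $t$ the cut $\delta(t)$ is a minimum cover $B_j$, and exactly one of its four edges lies outside $L_j$. Call that edge the \emph{spare edge} of $t$. An edge is \emph{good} if both its ends are terminals and it is the spare edge of neither.

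Let $q$ be the number of good edges, and let $p$ be the number of edges with a non-terminal end. We bound $q$ from both sides.

\begin{claim}\label{cl-lower}
We have $p\leq|T|$ and $q\geq|T|+p/2$.
\end{claim}

\begin{cproof}
By proposition~\ref{prp-nonterminal}, each of the $p$ edges has exactly one terminal end and is the spare edge of that terminal. So $p\leq|T|$, and exactly $|T|-p$ terminals have a spare edge with both ends in $T$. All terminals have degree four, so $2|T|-p/2$ edges have both ends in $T$. At most $|T|-p$ of these fail to be good.
\end{cproof}

\begin{claim}\label{cl-pair}
For every good edge $e$ there are an index $j$ and a non-terminal $x$ of degree four such that $L_j\cap B_j$ consists of $e$ and two edges incident with $x$.
\end{claim}

\begin{cproof}
Let $e=uv$. The cuts $\delta(u)$ and $\delta(v)$ are different, since $G$ is connected and has more than two vertices. So we may write
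\[
\delta(u)=B_1,\qquad \delta(v)=B_2,\qquad D(e)=\{1,2,3\},\qquad S(e)=\{1,2,3,k\}.
\]
By proposition~\ref{prp-star}, $B_3$ and $B_k$ are signatures. By lemma~\ref{lma-circuit}, $P_1\cup P_2$ is a circuit through all of $T_e=T-\{u,v\}$. It also passes through $u$ and $v$, because $P_1\cap B_1$ and $P_2\cap B_2$ are non-empty. This circuit avoids $B_3\cup B_k$. By lemma~\ref{lma-vertex}, $B_3\triangle B_k=\delta(x)$ for a non-terminal $x$.

The set $B_3-B_k$ contains the two edges of $P_3\cap B_3$ and does not contain $e$. So these two edges are incident with $x$, and $\deg(x)=2|B_3-B_k|$ is four or six.

Suppose it is six. Then all three edges of $B_k-\{e\}$ are incident with $x$. As $e\notin L_k$, these are the three edges of $L_k\cap B_k$. So $L_k$ has a claw at a non-terminal, contrary to lemma~\ref{lma-claw}. Hence $\deg(x)=4$, and we may take $j=3$.
\end{cproof}

\begin{claim}\label{cl-upper}
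We have $q\leq 5p/4$.
\end{claim}

\begin{cproof}
For a good edge $e$, take $j$ and $x$ as in claim~\ref{cl-pair}, and let $\pi(e)$ be the pair $(L_j\cap B_j)-\{e\}$. Since $\pi(e)\subseteq B_j$, (L1) shows that $L_j$ is the only minimum join containing $\pi(e)$. So $\pi(e)$ determines $j$, and therefore also $e$.

Now fix a non-terminal $x$ of degree four and an edge $f\in\delta(x)$. Each of the $r\geq 4$ minimum joins through $f$ contains one of the three other edges at $x$. So some pair of edges at $x$ lies in two minimum joins, and that pair is not of the form $\pi(e)$. Thus at most five of the six pairs at $x$ are of this form.

Non-terminals are pairwise non-adjacent, so at most $p/4$ of them have degree four. The claim follows.
\end{cproof}

Claims~\ref{cl-lower} and~\ref{cl-upper} give $|T|\leq 3p/4\leq 3|T|/4$, which is false. This proves proposition~\ref{prp-none}, and with it theorem~\ref{thm-main}. \qed

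\end{document}
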